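\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hp}{\mathcal{H}_{par}}
\newcommand{\La}{\Lambda}
\newcommand{\Sb}{\bar S}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Spectral sequences for partial smash products]{A short proof of the
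spectral sequences for partial smash products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\La=A\#\cH$ be the smash product of a symmetric partial action of a Hopf
algebra $\cH$ over a commutative ring $K$. For $\cH$ cocommutative and
projective over $K$, Dokuchaev and Jerez found two spectral sequences which
converge to the Hochschild homology and cohomology of $\La$. We derive both from
a single isomorphism $\La\ot_A\La\cong\La\ot_{\cB}\Hp$ of modules over the
partial ``Hopf'' algebra $\Hp$, where $\cB$ is the base algebra of $\Hp$. The
proof is self-contained. It does not use cocommutativity, and applies to every
$K$-flat Hopf algebra with bijective antipode.
\end{abstract}

\maketitle

\section{Introduction}

Partial actions of Hopf algebras and their smash products go back to Caenepeel
and Janssen \cite{CJ}. Alves, Batista and Vercruysse \cite{ABV} studied the
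algebra $\Hp$, whose modules are the partial representations of a Hopf algebra
$\cH$, together with a subalgebra $\cB\subseteq\Hp$ which takes the place of the
trivial module.

For a unital partial action of a group, Alvares, Alves and Redondo \cite{AAR}
approximated the Hochschild cohomology of the smash product by a spectral
sequence. Dokuchaev and Jerez \cite{DJ} then treated a symmetric partial action
on an algebra $A$ of a cocommutative Hopf algebra $\cH$, projective over the
ground ring. For each bimodule $M$ over $\La=A\#\cH$ they obtained spectral
sequences
\begin{align*}
E^2_{p,q}&=\Tor_p^{\Hp}(\cB,H_q(A,M))\Rightarrow H_{p+q}(\La,M),\\
E_2^{p,q}&=\Ext^p_{\Hp}(\cB,H^q(A,M))\Rightarrow H^{p+q}(\La,M).
\end{align*}
There are analogous results for twisted partial group actions \cite{DJ2},
inverse monoid actions \cite{DKS} and epsilon-strongly graded algebras \cite{J}.

The purpose of this note is to give a simpler proof of the theorem of
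\cite{DJ}. The original argument constructs $\Hp$-actions on $A\ot_{A^e}M$ and on
$\Hom_{A^e}(A,M)$, and a $\La$-bimodule structure on $X\ot_{\cB}\La$ for every
$\Hp$-module $X$. It then establishes one isomorphism of bifunctors for homology
and another for cohomology \cite[Propositions 3.8, 3.16, 3.17, 4.1 and 4.3]{DJ}.
Along the way it relies on the commutativity of $\cB$ and on the centrality of
the elements $h\cdot1_A$. We replace all of this by the study of the single
bimodule
\[
T=\La\ot_A\La ,
\]
which represents both functors $A\ot_{A^e}-$ and $\Hom_{A^e}(A,-)$ on
$\La$-bimodules. No calculation with elements of $M$ or $X$ enters the
construction of the spectral sequences.

Section~\ref{s:prelim} contains the background, with proofs. In
Section~\ref{s:hom} one identity, \eqref{e:key}, gives both a right action of
$\Hp$ on $T$ and an isomorphism
\[
T\cong\La\ot_{\cB}\Hp
\]
(Proposition~\ref{p:iso}). The axioms of a partial representation need not be
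checked on $T$, because $T$ is a quotient of $\cH\ot\La$, where they are
immediate. The isomorphism shows that $T\ot_{\Hp}-$ turns a projective resolution
of $\cB$ into a bimodule resolution of $\La$. Tensoring the latter with a
resolution of $M$ gives the homological spectral sequence (Theorem~\ref{t:hom}).
Applying $\Hom$ instead gives the cohomological one (Theorem~\ref{t:coh} in
Section~\ref{s:coh}). These two theorems only require $\cH$ to be flat with
bijective antipode; we have not found them in the literature in that generality.
In Section~\ref{s:cocomm} we check that for cocommutative $\cH$ our module
structures are those of \cite{DJ}, so that their theorem is recovered in full.

The model for the argument is \c{S}tefan's treatment of Hopf--Galois extensions
\cite{St}. Our action on $T$ is a partial version of the Miyashita--Ulbrich
action used there, and Proposition~\ref{p:iso} is a partial version of the
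bijectivity of the Galois map. \c{S}tefan's method is carried out with double
complexes in \cite{LRW} and for weak Hopf algebras in \cite{LW}. A related link
between partial crossed products and cleft extensions by Hopf algebroids appears
in \cite{BMT}. From \cite{DJ} we keep two ideas: the splitting in
Lemma~\ref{l:split}, which is a basis-free form of their dual basis, and the use
of the vanishing of $\Tor^{\cB}_{>0}(-,\cB)$ in Corollary~\ref{c:res}.

\underline{Throughout}, $K$ is a commutative unital ring, $\ot=\ot_K$, and $\cH$
is a Hopf $K$-algebra whose antipode $S$ has an inverse $\Sb$. We write
$\Delta(h)=h_1\ot h_2$, so that $h_2\Sb(h_1)=\Sb(h_2)h_1=\varepsilon(h)1$. If
$\cH$ is cocommutative, then $S$ is bijective and $\Sb=S$.

\section{Preliminaries}\label{s:prelim}

Most of this section is known from \cite{ABV,DJ}. We prove what we use, in order
to have it over any $K$ and without cocommutativity.

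\subsection{Partial representations and the algebra $\Hp$}

\begin{definition}
A \emph{partial representation} of $\cH$ in a unital algebra $R$ is a linear map
$\pi:\cH\to R$ such that, for $h,k,l\in\cH$,
\begin{enumerate}[(PR1)]
\item $\pi(1)=1$,
\item $\pi(h)\pi(k_1)\pi(S(k_2))=\pi(hk_1)\pi(S(k_2))$,
\item $\pi(k_1)\pi(S(k_2))\pi(l)=\pi(k_1)\pi(S(k_2)l)$.
\end{enumerate}
\end{definition}

The definition in \cite{ABV,DJ} lists two more axioms, which are known to be
redundant (an observation of Saracco, see \cite{ABCQV}). Indeed, (PR3) and (PR2)
give $\pi(k)=\pi(k_1)\pi(S(k_2))\pi(k_3)$ and
$\pi(S(k))=\pi(S(k_1))\pi(k_2)\pi(S(k_3))$, and the two axioms follow:
\begin{align*}
\pi(hS(k_1))\pi(k_2)&=\pi(hS(k_1))\pi(k_2)\pi(S(k_3))\pi(k_4)
  =\pi(h)\pi(S(k_1))\pi(k_2),\\
\pi(S(k_1))\pi(k_2l)&=\pi(S(k_1))\pi(k_2)\pi(S(k_3))\pi(k_4l)
  =\pi(S(k_1))\pi(k_2)\pi(l).
\end{align*}

The algebra $\Hp$ is generated by symbols $[h]$, linear in $h\in\cH$, subject to
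the relations saying that $h\mapsto[h]$ is a partial representation. Thus partial
representations in $R$ are the same as algebra maps $\Hp\to R$. The subalgebra
generated by the elements $e_h=[h_1][S(h_2)]$ is denoted by $\cB$.

\begin{lemma}\label{l:tensor}
If $\pi:\cH\to R$ is a partial representation, then so are
$\sigma(h)=h_1\ot\pi(h_2)\in\cH\ot R$ and $\rho(h)=\pi(h_1)\ot h_2\in R\ot\cH$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\sigma(hk_1)\sigma(S(k_2)l)&=h_1k_1S(k_4)l_1\ot\pi(h_2k_2)\pi(S(k_3)l_2),\\
\rho(hk_1)\rho(S(k_2)l)&=\pi(h_1k_1)\pi(S(k_2)l_1)\ot h_2l_2 .
\end{align*}
Taking $l=1$ and using (PR2) for $\pi$ gives (PR2) for $\sigma$ and $\rho$.
Taking $h=1$ gives (PR3) in the same way.
\end{proof}

By (PR3) we have $[h][k]=e_{h_1}[h_2k]$. Hence
\begin{equation}\label{e:span}
[h]=e_{h_1}[h_2],\qquad\text{and $\Hp$ is spanned by the $b[h]$ with
$b\in\cB$, $h\in\cH$.}
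\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem 4.8]{ABV}}]\label{l:B}
\leavevmode
\begin{enumerate}[(i)]
\item The rule $[h]\tr b=[h_1]b[S(h_2)]$ makes $\cB$ a left $\Hp$-module, on
which the subalgebra $\cB$ acts by left multiplication.
\item The left $\cB$-module $\Hp$ is a direct summand of $\cB\ot\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:tensor} provides an algebra map $\rho:\Hp\to\Hp\ot\cH$, written
$u\mapsto u_0\ot u_1$, with $\rho([h])=[h_1]\ot h_2$ and $\rho(e_h)=e_h\ot1$. Put
$\psi(u)=u_0[S(u_1)]$. Then $\psi(b[h])=be_h$, so $\psi$ is a left $\cB$-linear
projection of $\Hp$ onto $\cB$. By (PR3),
\[
\psi(u[k])=u_0[k_1][S(k_2)S(u_1)]=u_0e_k[S(u_1)]=\psi(ue_k).
\]
In view of \eqref{e:span} this gives $\psi(uv)=\psi(u\psi(v))$ for all
$u,v\in\Hp$. So $u\tr b=\psi(ub)$ is an action, and it is as described in (i).
For (ii), the left $\cB$-linear map $(\psi\ot\mathrm{id})\rho$ sends $b[h]$ to
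$be_{h_1}\ot h_2$. By \eqref{e:span} it is a section of the map
$b\ot h\mapsto b[h]$.
\end{proof}

\subsection{Partial actions and smash products}

\begin{definition}
A \emph{symmetric partial action} of $\cH$ on a unital algebra $A$ is a linear
map $\cH\ot A\to A$, $h\ot a\mapsto h\cdot a$, with $1\cdot a=a$,
$h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$ and
\begin{equation}\label{e:PA}
h\cdot(k\cdot a)=(h_1\cdot1)(h_2k\cdot a)=(h_1k\cdot a)(h_2\cdot1).
\end{equation}
\end{definition}

We fix such an action. The product $(a\ot h)(b\ot k)=a(h_1\cdot b)\ot h_2k$ on
$A\ot\cH$ is associative with left unit $1\ot1$, and the \emph{partial smash
product} \cite{CJ} is the unital algebra
\[
\La=A\#\cH=(A\ot\cH)(1\ot1).
\]
We identify $A$ with $A\ot1\subseteq\La$. From now on $\pi$ denotes the map
$\pi(h)=1\#h=(1\ot h)(1\ot1)$. Right multiplication by $1\ot1$ is a projection
$A\ot\cH\to\La$ which sends $a\ot h$ to $a\pi(h)$, and the product formula gives
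\begin{equation}\label{e:mult}
\pi(h)\,a\,\pi(k)=(h_1\cdot a)\,\pi(h_2k).
\end{equation}
In particular $\pi(h)a=(h_1\cdot a)\pi(h_2)$ and $\pi(h)=(h_1\cdot1)\pi(h_2)$.
Combining these with the last expression in \eqref{e:PA}, we get
\begin{equation}\label{e:sym}
\pi(h)(k\cdot a)=(h_1k\cdot a)\pi(h_2),\qquad\text{and therefore}\qquad
\pi(h_2)(\Sb(h_1)\cdot a)=a\pi(h).
\end{equation}
So $\La$ is spanned by the elements $a\pi(h)$, and also by the elements
$\pi(h)a$.

\begin{lemma}[{cf.\ \cite[Example 3.7]{ABV}}]\label{l:pi}
The map $\pi$ is a partial representation, and $\pi(k_1)\pi(S(k_2))=k\cdot1$.
\end{lemma}

\begin{proof}
By \eqref{e:mult}, $\pi(hk_1)\pi(S(k_2)l)=(h_1k\cdot1)\pi(h_2l)$. The case
$h=l=1$ is the stated formula, and the case $h=1$ is then (PR3). The case $l=1$
is (PR2), by \eqref{e:sym}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 3.12]{DJ}}]\label{l:split}
The algebra $\La$ is a direct summand of $A\ot\cH$ as a left $A$-module, and of
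$\cH\ot A$ as a right $A$-module.
\end{lemma}

\begin{proof}
The projection above proves the first claim. For the second, define
$\theta:A\ot\cH\to\cH\ot A$ by $\theta(a\ot h)=h_2\ot\Sb(h_1)\cdot a$. The axioms
give $k\cdot(a(l\cdot b))=(k_1\cdot a)(k_2l\cdot b)$, so for $b\in A$
\[
\theta((a\ot h)b)=h_3\ot\Sb(h_2)\cdot\bigl(a(h_1\cdot b)\bigr)
=h_4\ot(\Sb(h_3)\cdot a)(\Sb(h_2)h_1\cdot b)=\theta(a\ot h)b .
\]
By \eqref{e:sym}, $\theta$ followed by $h\ot a\mapsto\pi(h)a$ is the projection
$a\ot h\mapsto a\pi(h)$, which is the identity on $\La$.
\end{proof}

\subsection{Hochschild (co)homology}

Bimodules over an algebra $R$ are regarded as left or right modules over
$R^e=R\ot R^{op}$. As in \cite{DJ}, we set $H_n(R,M)=\Tor_n^{R^e}(R,M)$ and
$H^n(R,M)=\Ext^n_{R^e}(R,M)$. For an $A$-bimodule $X$ and a $\La$-bimodule $M$,
extension of scalars gives natural isomorphisms
\begin{equation}\label{e:adj}
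\begin{aligned}
X\ot_{A^e}M&\cong(\La\ot_AX\ot_A\La)\ot_{\La^e}M,\\
\Hom_{A^e}(X,M)&\cong\Hom_{\La^e}(\La\ot_AX\ot_A\La,M).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:restr}
If $\cH$ is flat over $K$, then projective $\La^e$-modules are flat over $A^e$,
and injective $\La^e$-modules are injective over $A^e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:split}, $\La$ is flat over $A$ on both sides. Hence
$X\mapsto\La\ot_AX\ot_A\La$ is exact, and \eqref{e:adj} applies.
\end{proof}

We also use the following standard fact and its cochain version
\cite[Section 5.6]{W}. Let $C_{p,q}$ be a first quadrant double complex such
that, for each $q$, the complex $C_{\bullet,q}$ has homology only in degree $0$,
equal to $D_q$. Then there is a first quadrant spectral sequence converging to
$H_{p+q}(D_\bullet)$, whose $E^2$-term is obtained from $C$ by taking homology
first in $q$ and then in $p$.

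\section{Homology of the smash product}\label{s:hom}

Let $T=\La\ot_A\La$, and let $\mu:T\to\La$ be the multiplication. By
\eqref{e:mult} and \eqref{e:sym}, the following holds in $T$ for $a\in A$ and
$h,k\in\cH$:
\begin{equation}\label{e:key}
\begin{aligned}
\pi(h_2)\ot_A\pi(\Sb(h_1))\,a\,\pi(k)
&=\pi(h_3)\ot_A(\Sb(h_2)\cdot a)\,\pi(\Sb(h_1)k)\\
&=a\,\pi(h_2)\ot_A\pi(\Sb(h_1)k).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:T}
The algebra $\Hp$ acts on $T$ from the right by $\La$-bimodule maps, via
\[
(x\ot_Ay)\tl[h]=x\pi(h_2)\ot_A\pi(\Sb(h_1))y .
\]
Moreover, $(1\ot_Ay)\tl e_h=1\ot_A\pi(h_2)\pi(\Sb(h_1))y$.
\end{lemma}

\begin{proof}
By \eqref{e:key} with $k=1$, the element $\pi(h_2)\ot_A\pi(\Sb(h_1))$ commutes
with $A$. So the formula defines a bimodule endomorphism of $T$, linear in $h$.

By Lemmas \ref{l:tensor} and \ref{l:pi}, $\cH\ot\La$ is a right $\Hp$-module with
$(g\ot x)[h]=gh_1\ot x\pi(h_2)$. Consider the surjection
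\[
\omega:\cH\ot\La\to T,\qquad \omega(g\ot x)=x\ot_A\pi(\Sb(g)).
\]
By \eqref{e:key} with $a=1$ and $k=\Sb(g)$,
\[
\omega(g\ot x)\tl[h]=x\pi(h_2)\ot_A\pi(\Sb(gh_1))=\omega\bigl((g\ot x)[h]\bigr).
\]
Hence the operators $\tl[h]$ inherit the relations of $\Hp$ from $\cH\ot\La$.
Finally, Lemma~\ref{l:pi} gives $(1\ot1)e_h=h_1S(h_3)\ot h_2\cdot1$ in
$\cH\ot\La$. Applying $\omega$ and then \eqref{e:mult}, we find
\[
(1\ot_A1)\tl e_h=1\ot_A(h_2\cdot1)\pi(h_3\Sb(h_1))=1\ot_A\pi(h_2)\pi(\Sb(h_1)).
\]
It remains to multiply on the right by $y$.
\end{proof}

The map $y\mapsto1\ot_Ay$ is injective, being a section of $\mu$, and its image
is stable under $\cB$ by Lemma~\ref{l:T}. In this way $\La$ becomes a right
$\cB$-module, with
\begin{equation}\label{e:LB}
y\tl e_h=\pi(h_2)\pi(\Sb(h_1))y .
\end{equation}

\begin{proposition}\label{p:iso}
The map
\[
\alpha:\La\ot_{\cB}\Hp\to T,\qquad \alpha(y\ot_{\cB}u)=(1\ot_Ay)\tl u,
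\]
is an isomorphism of right $\Hp$-modules.
\end{proposition}

\begin{proof}
By construction $\alpha$ is well defined and $\Hp$-linear. The map
$A\ot\cH\to\La\ot\cH$, $a\ot h\mapsto a\pi(h_1)\ot h_2$, commutes with right
multiplication by $A$, by \eqref{e:mult}; here $A$ acts on the first factor of
the target. In particular it sends $\pi(h)=(1\ot h)1_A$ to $\pi(h_1)\ot h_2$.
Restricting it to $\La$ and applying $-\ot_A\La$, we obtain a linear map
\[
\beta:T\to\La\ot\cH\to\La\ot_{\cB}\Hp,\qquad
\beta(\pi(h)\ot_Ay)=\pi(h_1)y\ot_{\cB}[h_2].
\]
By \eqref{e:key},
\[
\alpha\beta(\pi(h)\ot_Ay)=\pi(h_3)\ot_A\pi(\Sb(h_2))\pi(h_1)y
=\pi(h_3)\ot_A\pi(\Sb(h_2)h_1)y=\pi(h)\ot_Ay,
\]
and by \eqref{e:LB} and \eqref{e:span},
\[
\beta\alpha(y\ot_{\cB}[h])=\pi(h_2)\pi(\Sb(h_1))y\ot_{\cB}[h_3]
=y\ot_{\cB}e_{h_1}[h_2]=y\ot_{\cB}[h].
\]
The elements $\pi(h)\ot_Ay$ and $y\ot_{\cB}[h]$ span the two modules, so
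$\beta=\alpha^{-1}$.
\end{proof}

\underline{From now on} $\cH$ is flat over $K$, and $P_\bullet\to\cB$ is a
projective resolution of the left $\Hp$-module $\cB$.

\begin{corollary}\label{c:res}
The complex of $\La$-bimodules $T\ot_{\Hp}P_\bullet$ is a resolution of $\La$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:B}, $\Hp$ is flat as a left $\cB$-module, so $P_\bullet$ is a
flat resolution of the regular left $\cB$-module. Proposition~\ref{p:iso} gives
\[
H_n(T\ot_{\Hp}P_\bullet)\cong H_n(\La\ot_{\cB}P_\bullet)\cong
\Tor_n^{\cB}(\La,\cB),
\]
which is $0$ for $n>0$ and $\La$ for $n=0$. The resulting bijection
$T\ot_{\Hp}\cB\to\La$ sends $\alpha(y\ot_{\cB}[h])\ot1$ to
$y\tl([h]\tr1)=y\tl e_h$, which equals $\mu\alpha(y\ot_{\cB}[h])$ by
\eqref{e:LB}. It is therefore the map $t\ot1\mapsto\mu(t)$, and this is a
bimodule map.
\end{proof}

Let $M$ be a $\La$-bimodule. Taking $X=A$ in \eqref{e:adj}, we see that
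$A\ot_{A^e}M\cong T\ot_{\La^e}M$ is a right $\Hp$-module, functorially in $M$.
Explicitly,
\begin{equation}\label{e:acthom}
(1\ot_{A^e}m)\tl[h]=1\ot_{A^e}\pi(\Sb(h_1))\,m\,\pi(h_2).
\end{equation}
Choose a projective resolution $Q_\bullet\to M$ over $\La^e$. By
Lemma~\ref{l:restr} the homology of $T\ot_{\La^e}Q_\bullet$ is $H_\bullet(A,M)$,
which thereby becomes a right $\Hp$-module.

\begin{theorem}\label{t:hom}
Let $\cH$ be a $K$-flat Hopf algebra with bijective antipode, with a symmetric
partial action on a unital algebra $A$. Every $A\#\cH$-bimodule $M$ gives rise to
a first quadrant spectral sequence
\[
E^2_{p,q}=\Tor_p^{\Hp}(H_q(A,M),\cB)\Rightarrow H_{p+q}(A\#\cH,M).
\]
\end{theorem}

\begin{proof}
Consider the double complex
\[
C_{p,q}=(T\ot_{\Hp}P_p)\ot_{\La^e}Q_q\cong(T\ot_{\La^e}Q_q)\ot_{\Hp}P_p .
\]
Since $Q_q$ is projective, Corollary~\ref{c:res} shows that $C_{\bullet,q}$ is a
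resolution of $\La\ot_{\La^e}Q_q$. So the abutment is $H_\bullet(\La,M)$. Since
$P_p$ is projective, the homology of $C_{p,\bullet}$ is
$H_\bullet(A,M)\ot_{\Hp}P_p$. Taking homology in $p$ gives the stated $E^2$-term.
\end{proof}

\section{Cohomology of the smash product}\label{s:coh}

By \eqref{e:adj}, $\Hom_{A^e}(A,M)\cong\Hom_{\La^e}(T,M)$ is a left $\Hp$-module,
functorially in $M$. Explicitly,
\begin{equation}\label{e:actcoh}
([h]\tr f)(a)=\pi(h_2)\,f(1)\,\pi(\Sb(h_1))\,a .
\end{equation}
Choose an injective resolution $M\to I^\bullet$ over $\La^e$. By
Lemma~\ref{l:restr} the cohomology of $\Hom_{\La^e}(T,I^\bullet)$ is
$H^\bullet(A,M)$, which thereby becomes a left $\Hp$-module.

\begin{theorem}\label{t:coh}
Under the hypotheses of Theorem~\ref{t:hom}, there is a cohomological spectral
sequence, concentrated in $p,q\ge0$,
\[
E_2^{p,q}=\Ext^p_{\Hp}(\cB,H^q(A,M))\Rightarrow H^{p+q}(A\#\cH,M).
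\]
\end{theorem}

\begin{proof}
Consider the double complex
\[
C^{p,q}=\Hom_{\La^e}(T\ot_{\Hp}P_p,I^q)\cong
\Hom_{\Hp}(P_p,\Hom_{\La^e}(T,I^q)).
\]
Since $I^q$ is injective, Corollary~\ref{c:res} shows that $C^{\bullet,q}$ has
cohomology only in degree $0$, equal to $\Hom_{\La^e}(\La,I^q)$. So the abutment
is $H^\bullet(\La,M)$. Since $P_p$ is projective, the cohomology of
$C^{p,\bullet}$ is $\Hom_{\Hp}(P_p,H^\bullet(A,M))$. Taking cohomology in $p$
gives the stated $E_2$-term.
\end{proof}

\begin{example}
For a symmetric partial action on $A=K$ the spectral sequence collapses. Thus
$H^n(K\#\cH,M)\cong\Ext^n_{\Hp}(\cB,M)$, whether or not $\cH$ is cocommutative.
\end{example}

\section{The cocommutative case}\label{s:cocomm}

It remains to translate our results into the conventions of \cite{DJ}. Let $\cH$
be cocommutative, so that $\Sb=S$. The axioms (PR2) and (PR3) for the map
$h\mapsto[S(h)]$ into $\Hp^{op}$ read
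\[
e_k[S(h)]=[k_1][S(k_2)S(h)],\qquad [S(l)]e_k=[S(l)k_1][S(k_2)],
\]
and these are (PR3) and (PR2) in $\Hp$. Hence $[h]\mapsto[S(h)]$ is an involutive
anti-automorphism of $\Hp$, and it exchanges left and right modules. This is how
$\cB$ is made a right module in \cite{DJ}. For a right $\Hp$-module $N$, changing
the sides of both arguments gives
\begin{equation}\label{e:flip}
\Tor_p^{\Hp}(N,\cB)\cong\Tor_p^{\Hp}(\cB,N).
\end{equation}

In \cite{DJ} the actions on $H_q(A,M)$ and $H^q(A,M)$ are obtained, as here, by
resolving $M$ over $\La^e$. So it suffices to compare the actions in degree $0$.
Those of \cite[Propositions 3.8 and 4.1]{DJ} are given by the first equality in
each of the following lines, and the second equality follows from \eqref{e:mult}:
\begin{align*}
[h]\tr(a\ot_{A^e}m)&=h_1\cdot a\ot_{A^e}\pi(h_2)\,m\,\pi(S(h_3))
 =1\ot_{A^e}\pi(h_1)\,am\,\pi(S(h_2)),\\
([h]\tr f)(a)&=\pi(h_1)\,f(S(h_3)\cdot a)\,\pi(S(h_2))
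 =\pi(h_1)\,f(1)\,\pi(S(h_2))\,a .
\end{align*}
By cocommutativity, the first is $(a\ot_{A^e}m)\tl[S(h)]$ in the sense of
\eqref{e:acthom}, and the second is \eqref{e:actcoh}. Theorems \ref{t:hom} and
\ref{t:coh}, together with \eqref{e:flip}, now give
\cite[Theorems 3.24, 4.6 and 5.2]{DJ}:

\begin{theorem}
Suppose that a cocommutative Hopf algebra $\cH$, projective or merely flat over
$K$, has a symmetric partial action on a unital algebra $A$. Then every
$A\#\cH$-bimodule $M$ gives rise to spectral sequences, concentrated in
$p,q\ge0$,
\begin{align*}
E^2_{p,q}&=\Tor_p^{\Hp}(\cB,H_q(A,M))\Rightarrow H_{p+q}(A\#\cH,M),\\
E_2^{p,q}&=\Ext^p_{\Hp}(\cB,H^q(A,M))\Rightarrow H^{p+q}(A\#\cH,M).
\end{align*}
\end{theorem}

\end{document}
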